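# Onset and dominance of partner orbits in many-particle chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutkin and Osipov proposed, from numerical examples and a heuristic count, that correlations between periodic orbits of $N$ coupled cat maps are dominated at large $N$ by partners with annular encounters. We prove a sharp form of this proposal for linear and perturbed maps, and find where it fails. Let $T$ be the period, $p$ the symbolic resolution and $h$ the entropy per site. Partners with short seams, whose actions are exponentially close, become typical at $\log NT=hp\min(2p,N/2,T/2)+O(p)$. Below this threshold, on large tori, annular partners occur with frequency $(NT)^2e^{-4hp^2+O(p)}$, and rearrangements confined to two small regions dominate. General partners become typical at $\log NT=hp\min(p,N/2,T/2)+O(p)$. Between the thresholds, for $N,T\ge4p$, a typical orbit has $e^{(h-o(1))NT}$ partners but no encounter.

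## 1. Motivation and Goals

The trace formula turns correlations between quantum levels into correlations between actions of periodic orbits. Berry [1] evaluated the contribution of orbits paired with themselves. Sieber and Richter [2] found the first non-trivial pairs, which differ by a reconnection at a close self-encounter, and the sum over such reconnections reproduces the random matrix form factor [3]. In this theory the number of degrees of freedom is fixed.

Gutkin and Osipov [4] observed that in a chain with local interactions a periodic orbit is a two-dimensional array of symbols. An encounter can then be an annulus in the particle-time plane, involving only a few particles. They constructed the corresponding partners numerically for coupled cat maps and derived their action differences. By comparing the areas of three kinds of encounters they argued that the annular kind dominates in long chains. The symbolic dynamics of the model was developed in [5]. Subsequent approaches to the many-body form factor use space-time duality [6, 7] or families of orbits [8]. To our knowledge the classical questions have remained open. *When does a typical orbit have a partner? At which $N$ does the many-particle mechanism take over? Does every partner come from an encounter?*

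Related questions have been studied for arrays of independent labels, under the name of shotgun assembly. Mossel and Ross [9] used the exchange of two labels with identical surroundings to show non-uniqueness. Ding and Liu [10] and Narayanan and Yap [11] found the sharp size at which a cube of uniform labels stops being determined by its small blocks; see [12] for non-uniform labels. These results do not apply to periodic orbits, whose symbols are dependent and obey admissibility conditions of unbounded range. Nor do they give the threshold for rearrangements with short cuts, the ones for which geometry forces a small action difference.

Our goal is to answer the three questions for coupled cat maps. The main result bounds all rearrangements with short cuts, whatever their topology, and shows that the constructions of [4] attain the bound.

Section 2 explains the ideas and states the results. Section 3 gives estimates on the symbols of periodic orbits. Section 4 treats action differences and the geometry of the cuts. Partners are constructed in Section 5, and the construction is shown to be optimal in Section 6. Section 7 deals with partners without encounters and Section 8 with higher dimensions. We conclude in Section 9.

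## 2. Main Ideas

### 2.1. Symbolic representation

Let $\Lambda=\mathbb Z_N\times\mathbb Z_T$. A *many-particle periodic orbit* (MPO) $\Gamma$ of the model of [4] is a solution $q\in[0,1)^\Lambda$, $m\in\mathbb Z^\Lambda$ of

$$sq_{n,t}-q_{n,t+1}-q_{n,t-1}-g(q_{n+1,t}+q_{n-1,t})+V'(q_{n,t})=m_{n,t}.\tag{2.1}$$

Here $s,g$ are positive integers and $V\in C^2$ has period one. With $\nu=2+2g$ and $\kappa=\max|V''|$ we assume the hyperbolicity condition of [4],

$$s>\nu+\kappa,\qquad\text{so that}\qquad\theta:=\frac{\nu}{s-\kappa}<1 .$$

The array $m$ is the linear code [13, 5] of $\Gamma$. It has the three properties required in [4]: a bounded alphabet, locality and uniqueness (Section 3). There are $e^{hNT}$ MPOs, where

$$h=\frac1{NT}\sum_{j=1}^N\sum_{k=1}^T\log\Big(s-2g\cos\frac{2\pi j}N-2\cos\frac{2\pi k}T\Big)$$

lies between two positive constants. We write $\mathbb P$ for the uniform measure on MPOs.

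Throughout, $p$ is a sufficiently large odd integer and $N,T\ge p$. Positive constants $c,C,C_0,\dots$ depend only on $s,g,V$, and $c,C$ may change from line to line. A property is *typical* if it fails for a fraction at most $C/p$ of MPOs. We write $|z|$ for the sup-distance from the origin and $\operatorname{dist}$ for the graph distance. The centered squares of sides $p$ and $p'=p-2$ are denoted by $B$ and $B'$.

### 2.2. Partner orbits and their seams

Two MPOs are *$p$-close* [4] if each $p\times p$ pattern occurs equally often in their codes $m,\bar m$. Equivalently there is a *matching*: a bijection $\rho$ of $\Lambda$ such that $\bar m$ carries on $\rho(y)+B$ the pattern that $m$ carries on $y+B$, for every $y$. A *partner* of $\Gamma$ is a $p$-close MPO which is not a translate of $\Gamma$.

**Definition.** A lattice bond $(y,y+e)$ is *broken* if $\rho(y+e)\ne\rho(y)+e$. The broken bonds form the *seam*, and $Z$ is the set of their endpoints. The *seam length* $\ell$ of two partners is the least number of broken bonds over all matchings. The partners are *tight* if $\ell\le\theta^{-p/2}$.

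Thus a partner is made by cutting the orbit along the seam and translating the pieces. The *displacement* $\rho(y)-y$ is constant on each piece.

Following [4], an *encounter* consists of a closed lattice path $\Upsilon$ and a shift $v$ such that $E=\Upsilon+B$ and $E+v$ are disjoint and carry the same symbols. The path must either wind around the torus or surround a site outside $E$. In the second case the encounter is *annular*. An annular partner is one obtained by exchanging the symbols enclosed by $E$ and $E+v$.

### 2.3. Two thresholds

Two regions of area $A$ should carry the same symbols with probability about $e^{-hA}$, and there are $(NT)^2$ pairs of positions. The smallest annular encounter has area about $4p^2$, while winding ones have areas $Np$ and $Tp$. A second scale comes from the number of $p\times p$ patterns, about $e^{hp^2}$: beyond this volume there are too few lists of patterns to distinguish the orbits. This suggests the thresholds

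$$\Theta_1=hp\min\Big(p,\frac N2,\frac T2\Big),\qquad\Theta_2=hp\min\Big(2p,\frac N2,\frac T2\Big).$$

The following theorems hold with a sufficiently large constant $C_0$.

**Theorem 2.1 (tight partners).**

(a) The actions of any two partners differ by at most $C\ell\theta^p$.

(b) If $\log NT\le\Theta_2-C_0p$, a typical MPO has no tight partner. More precisely, all its partners satisfy
$$\ell>\theta^{-p/2}\exp\big(\tfrac14(\Theta_2-C_0p-\log NT)\big).$$

(c) If $\log NT\ge\Theta_2+C_0p$, a typical MPO has a partner with $\ell\le16p$. For $N,T\ge4p$ it can be taken annular.

(d) Let $\min(N,T)\ge50p$, $\max(N,T)\ge p^4$ and $\log NT\le\Theta_2-C_0p$. The fraction of MPOs with a tight annular partner is
$$(NT)^2e^{-4hp^2+O(p)}.$$
Among the MPOs which have a tight partner, all but a fraction $e^{-p}$ have the following property: every tight partner, after a translation, has the same symbols as the original orbit outside two squares of side $21p$.

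**Theorem 2.2 (all partners).**

(a) A typical MPO has no partner if $\log NT\le\Theta_1-C_0p$, and has one if $\log NT\ge\Theta_1+C_0p$.

(b) If $\log NT\ge hp^2+C_0p$, a typical MPO has at least $e^{(h-C_0/p)NT}$ partners.

(c) If $N,T\ge4p$ and $\log NT\le2hp^2-C_0p$, a typical MPO has no encounter.

### 2.4. Comparison with the encounter picture

Let $N\le T$. For $N<4p$ the threshold $\Theta_2$ is attained by reconnecting strips that contain all the particles, which is the single-particle mechanism. For $N>4p+C$, annular partners become typical before any two such strips coincide, since by Lemma 3.2 the latter event has probability at most $(NT)^2e^{-hNp+CN}$. The crossover thus lies at $N=4p+O(1)$. Theorem 2.1(d) is a precise form of the dominance proposed in [4].

For $N,T\ge4p$ a typical orbit passes through three regimes, with boundaries accurate to $O(p)$:

| $\log NT$ | Partners | Encounters | Tight partners |
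|---|---|---|---|
| below $hp^2$ | none | no | no |
| between $hp^2$ and $2hp^2$ | $e^{(h-o(1))NT}$ | no | no |
| above $2hp^2$ | $e^{(h-o(1))NT}$ | yes | yes |

The middle row shows that a partner does not require an encounter, contrary to the assertion in [4, Section 2.3].

## 3. Model of coupled cat maps

Denote the coupling in the direction $e$ by $g_e\in\{g,1\}$. We use only that these are positive integers, so we may exchange the axes and assume $N\le T$. A rectangle is a product of cyclic intervals. The boundary $\partial A$ consists of the sites of $A$ with a neighbor outside $A$, and $\|x\|$ is the distance from $x$ to $\mathbb Z$.

### 3.1. Dynamics and periodic orbits

Write (2.1) as $Jq+V'(q)=m$, where $J=s-K$ and $K$ has non-negative entries with row sums $\nu$. This is the stationarity condition of the action

$$S(q;m)=\tfrac12\langle q,Jq\rangle+\sum_zV(q_z)-\langle m,q\rangle .$$

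The Hessian is at least $s-\nu-\kappa>0$, so each $m$ has a unique real solution $Q(m)$. The map $Q$ commutes with translations. By the mean value theorem,

$$Q(m)-Q(m')=G(m-m'),\qquad G=\sum_{j\ge0}(\Delta^{-1}K)^j\Delta^{-1},$$

where $\Delta$ is diagonal with entries in $[s-\kappa,s+\kappa]$. Hence

$$G_{zy}\ge(s+\kappa)^{-\operatorname{dist}(y,z)-1},\qquad\sum_{y:\ \operatorname{dist}(y,z)\ge r}G_{zy}\le C\theta^r.\tag{3.1}$$

In particular, if two bounded arrays agree at all distances less than $r$ from $z$, their solutions differ at $z$ by at most $C\theta^r$. For $V=0$ this is the locality property of [5].

For integer $f$ we have $Q(m+Jf)=Q(m)+f$. Thus each class in $\mathcal G=\mathbb Z^\Lambda/J\mathbb Z^\Lambda$ contains the code of exactly one MPO. There are $\det J=e^{hNT}$ classes, and all codes satisfy $|m_z|\le C$. This description is familiar from symbolic covers of algebraic actions [14].

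Let $J_A$ be the restriction of $J$ to $A\subset\Lambda$. Its inverse has sup-norm at most $1/(s-\nu)$.

**Lemma 3.1.** $\det J_A\le\exp(h|A|+C|\partial A|)$.

*Proof.* Expand the logarithms in powers of $K/s$. By translation invariance,
$$\log\det J_A-h|A|=\sum_{j\ge1}\frac1{js^j}\sum_{z\in A}\big((K^j)_{zz}-(K_A^j)_{zz}\big).$$
The inner sum is the weight of closed walks of length $j$ which start in $A$ and leave it. They all visit $\partial A$, so this weight is at most $j\nu^j|\partial A|$. □

### 3.2. Probability of repetitions

**Lemma 3.2.** Let $A$ be the disjoint union of $A_1,\dots,A_k$, and let $\varphi(z)=z+v_j$ on $A_j$. If $\varphi$ has no cycle inside $A$, then
$$\mathbb P(m=m\circ\varphi\text{ on }A)\le\exp\Big(-h|A|+C\sum_j|\partial A_j|\Big).$$

*Proof.* Put $F=\Lambda\setminus A$, so that $|\partial F|\le4\sum|\partial A_j|$. Sort the MPOs in the event by the class of $m|_F$ in $\mathbb Z^F/J_F\mathbb Z^F$. There are $\det J_F$ classes.

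Fix a code $m'$ in one class and let $m$ be another. Then $(m-m')|_F=J_Ff$ with $f$ integer and bounded. As $\varphi$ has no cycle, $f$ extends uniquely to $\Lambda$ with $f=f\circ\varphi$ on $A$, and it stays bounded.

The bounded integer array $\delta=m-m'-Jf$ vanishes on $F\setminus\partial F$. Since $J$ is local and translation invariant, $\delta=\delta\circ\varphi$ on each $A_j\setminus\partial A_j$. So $\delta$ is determined by its values on $\partial F\cup\bigcup_j\partial A_j$. In turn $\delta$ determines the class of $m$ in $\mathcal G$, and therefore $m$.

The event thus contains at most $\det J_F\cdot\exp(C\sum|\partial A_j|)$ orbits. Apply Lemma 3.1 and divide by $e^{hNT}$. □

**Corollary 3.3.** Let the $A_j$ be disjoint rectangles with sides $a_j,b_j$, and let all $v_j\ne0$. Then, even if $\varphi$ has cycles,
$$\mathbb P(m=m\circ\varphi\text{ on }A)\le\exp\Big(-\tfrac12h|A|+C\sum_j(a_j+b_j)\Big).$$

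*Proof.* Order $\Lambda$ lexicographically using representatives in $[0,N)\times[0,T)$. Neither $\{z\in A:\varphi(z)>z\}$ nor $\{z\in A:\varphi(z)<z\}$ contains a cycle. Each meets $A_j$ in at most two rectangles. Apply Lemma 3.2 to the larger set. □

### 3.3. Typical patterns

Rearranged symbols form a code only if their solution stays in $[0,1)$. We therefore need to know that coordinates are rarely close to the ends of this interval.

**Lemma 3.4.** For each fixed $a$, uniformly in $\alpha\in\mathbb R$ and $0\le r\le T$,
$$\mathbb P(\|q_z-\alpha\|\le a\theta^r)\le C_ae^{-cr}.$$

*Proof.* Choose $c_1\in(0,1/2]$ with $(s+\kappa)^{-c_1}\ge\theta$, and a site $y$ at distance $d=\lfloor c_1r\rfloor$ from $z$. Put $x_j=Q(m+j\mathbf 1_y)_z$ for $0\le j<\lceil\theta^{-d}\rceil$. By (3.1) the increments $x_{j+1}-x_j$ lie between $c\theta^r$ and $C\theta^d$. So the $x_j$ lie in an interval of bounded length, and at most $C_a$ of them satisfy $\|x_j-\alpha\|\le a\theta^r$.

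Addition in $\mathcal G$ preserves $\mathbb P$, so each $x_j$ has the law of $q_z$ modulo one. Taking expectations gives the bound $C_a\theta^d$. □

**Lemma 3.5.** Let $\xi_z$ be independent and uniform on $[0,1)$, and put $\hat m=\lfloor J\xi\rfloor$. Then
$$q=Q(\hat m)-\lfloor Q(\hat m)\rfloor,\qquad m=\hat m-J\lfloor Q(\hat m)\rfloor$$
is a uniformly distributed MPO. Moreover $Q(\hat m)_z$ is within $C\theta^r$ of a quantity $q_z^{(r)}$ that depends only on the $\xi_y$ with $\operatorname{dist}(y,z)\le r+1$.

*Proof.* The points of $\mathbb R^\Lambda/\mathbb Z^\Lambda$ which give the class of $f$ form an injective image of $J^{-1}(f+[0,1)^\Lambda)$. This set has volume $1/\det J$ for every $f$. To obtain $q_z^{(r)}$, set $\hat m$ to zero beyond distance $r$ from $z$ and use (3.1). □

**Lemma 3.6.** Let $T\ge p^4$ and let $A$ be a rectangle with sides at most $4p$. There is a list of at most $e^{h|A|+Cp}$ patterns which contains $m|_A$ with probability at least $1-p^{-4}$.

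*Proof.* Let $r(z)=\operatorname{dist}(z,\Lambda\setminus A)$. Suppose two codes satisfy $(m-m')|_A=J_Af$ with $f$ integer. Then $f$ is bounded, and (3.1) gives $|q_z-q'_z-f_z|\le C_1\theta^{r(z)}$ on $A$. Hence $f_z=0$ unless $\|q'_z\|\le C_1\theta^{r(z)}$. Call such a site *exposed* for $q'$.

A class in $\mathbb Z^A/J_A\mathbb Z^A$ which contains the pattern of an orbit with $O(p)$ exposed sites therefore contains only $e^{O(p)}$ patterns of orbits. By Lemma 3.1 it suffices to show that there are $O(p)$ exposed sites with the stated probability.

At most $Cp$ sites have a given value of $r(z)$. By Lemma 3.4, the probability that some site with $r(z)>\log^2p$ is exposed is at most $Cp^2e^{-c\log^2p}$. The remaining exposed sites are counted by
$$X=\#\{z\in A:\ r(z)\le\log^2p,\ \|q_z^{(r(z))}\|\le C_2\theta^{r(z)}\},\qquad\mathbb EX\le Cp .$$
The variable $X$ depends on $M\le Cp\log^2p$ of the $\xi_y$, and each can change it by at most $b=C\log^4p$. The bounded differences inequality [15] gives $\mathbb P(X>\mathbb EX+p)\le\exp(-2p^2/(Mb^2))$. Both bounds decay faster than any power of $p$. □

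## 4. Seams and action differences

### 4.1. Repetitions along a seam

Let $\rho$ be a matching between a code $m$ and an integer array $\bar m$. For each of the four unit vectors $e$ put

$$\tau_e(y)=\rho^{-1}(\rho(y)+e)-e,\qquad B_e=B\cap(B+e).$$

The permutation $\tau_e$ moves $y$ exactly when the bond $(y,y+e)$ is broken. The code $m$ has the same pattern on $y+B_e$ and on $\tau_e(y)+B_e$, namely that of $\bar m$ on $\rho(y)+B_e$. Since $B'\subset B_e$,

$$\text{for each }y\in Z\text{ there is }y'\in Z\setminus\{y\}\text{ such that }m\text{ agrees on }y+B'\text{ and }y'+B'.\tag{4.1}$$

The displacement is constant within distance $\operatorname{dist}(y,Z)$ of any site $y$. So $m$ around $y$ and $\bar m$ around $\rho(y)$ agree up to distance $(p-1)/2+\operatorname{dist}(y,Z)$, and

$$|Q(\bar m)_{\rho(y)}-q_y|\le C\theta^{p/2+\operatorname{dist}(y,Z)}.\tag{4.2}$$

### 4.2. Action differences

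*Proof of Theorem 2.1(a).* Define a trial field by $\tilde q_{\rho(y)}=q_y$. The on-site terms of the action are only permuted, so

$$S(\tilde q;\bar m)-S(q;m)=-\sum_{e=e_1,e_2}g_e\sum_yq_y\,(q_{\tau_e(y)+e}-q_{y+e}).$$

Along a cycle of $\tau_e$ the pattern on $y+B_e$ is constant. By (3.1), $q_y$ and $q_{y+e}$ each vary by $O(\theta^{p/2})$ on the cycle. The brackets sum to zero over the cycle, so we may subtract from $q_y$ its value at one point of the cycle. Every broken bond then contributes $O(\theta^p)$. This extends the area formula of [4] to arbitrary seams.

The gradient of $S(\cdot\,;\bar m)$ at $\tilde q$ equals $-\sum_eg_e(q_{\tau_e(y)+e}-q_{y+e})$ at the site $\rho(y)$, with the sum over all four $e$. For a minimal matching its squared norm is $O(\ell\theta^p)$. By uniform convexity, $S(\tilde q;\bar m)$ exceeds the minimum, which is the action of the partner, by $O(\ell\theta^p)$. □

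### 4.3. Minimal seams

Exchanging two identical windows creates a seam without changing any symbol. Such spurious seams are abundant when $\log NT>hp^2+Cp$, and must be removed before seams can be counted.

**Lemma 4.1.** Let $\rho$ have the least number of broken bonds, and let $R$ be a rectangle with sides at most $N-2$. Suppose the displacement equals $u$ at all outer neighbors of $R$, and $\bar m_{x+u}=m_x$ for all $x\in R+B$. Then the displacement equals $u$ on $R$.

*Proof.* Translate $\bar m$ so that $u=0$. Let $\tilde\rho$ be the identity on $R$ and the first return map of $\rho$ on $\Lambda\setminus R$. It is a matching, because the windows of $m$ and $\bar m$ coincide at every site of $R$. It breaks no bond touching $R$.

Let $e\in\{e_1,e_2\}$, let $y,y+e\notin R$, and let $j$ be the return time of $y$. Suppose that none of the bonds $(\rho^iy,\rho^iy+e)$, $0\le i<j$, is broken by $\rho$. Then $\rho^i(y+e)=\rho^iy+e$ for $i\le j$. These two sites are both inside or both outside $R$. Otherwise one would be an outer neighbor of $R$, hence fixed by $\rho$, and the pair would be $(y,y+e)$ itself. So $y+e$ also returns at time $j$, and $\tilde\rho$ does not break $(y,y+e)$.

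Each bond broken by $\tilde\rho$ therefore yields a bond broken by $\rho$ along the excursion of its starting point. Different excursions are disjoint, so this assignment is injective.

Suppose $\rho$ moves a site of $R$. Let $x+e_1$ be the first moved site in its row of $R$. Then $x$ is fixed and $(x,x+e_1)$ is broken by $\rho$. Since $x$ is fixed and the bond touches $R$, it is not in the image of the assignment. Thus $\tilde\rho$ breaks fewer bonds than $\rho$, a contradiction. □

**Lemma 4.2.** Let $\rho$ be minimal, $z\in Z$ and $W=\min(4p,N)$. Within sup-distance $4p$ of $z$ there are at most four disjoint rectangles of total area at least $pW-Cp$, each contained in a square $y+B'$ with $y\in Z$.

*Proof.* Put $b=\max(W-p,1)$. The frame of a rectangle is the set of sites at sup-distance one from it. Start with $R=\{z\}$. While both sides of $R$ are less than $b$ and its frame contains a point of $Z$, enlarge $R$ minimally to include that point. Each row and each column of $R$ always meets $Z\cap R$.

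Suppose a side reaches $b\le3p$. Along that side, pick points of $Z\cap R$ in line number $b$ and in those of the lines $1,p+1,2p+1$ which exist. The projections of their squares $y+B'$ cover at least $b+p'-7$ lines, and they do not wrap around since $b-1+p'\le N$. Trimming the overlaps gives the required rectangles.

Otherwise the frame contains no point of $Z$, so it has a constant displacement $u$. The displacement is not identically $u$ on $R$, because $z\in Z$. By Lemma 4.1, $\bar m_{x+u}\ne m_x$ for some $x\in R+B$. No site of $x+B$ can then have displacement $u$. This square meets $R$ and avoids the frame, so it lies in $R$.

From each of its four corners walk horizontally outwards to the frame. The displacement changes on the way, so we meet a point of $Z\cap R$. The squares $y+B'$ at these four points are disjoint, also on the torus, since the sides of $R$ are less than $N-p$. Their total area is $4p'^2$. □

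## 5. Construction of partner orbits

We prove Theorem 2.1(c) and the lower bound in (d). In both cases $T\ge p^4$. The exchanges are those of [4]. What must be shown is that they are available and produce true orbits.

*Step 1: admissibility.* Call a site $x$ *safe* if

$$\|q_z\|>\theta^{(p+\operatorname{dist}(z,x))/100}\qquad\text{for all }z\in\Lambda .\tag{5.1}$$

By Lemma 3.4 a given site is safe with probability at least $1-Ce^{-cp}$. Suppose an integer array $\bar m$ is matched with $m$, and every point of $Z$ is within distance $10p$ of a safe site. Then $\|q_y\|>\theta^{(11p+\operatorname{dist}(y,Z))/100}$ for all $y$. This exceeds the right side of (4.2). Hence $Q(\bar m)\in(0,1)^\Lambda$, and $\bar m$ is the code of an MPO.

*Step 2: encounter patterns.* For $N<4p$ let $U$ be the strip $|t|\le(p-1)/2$ and let $I=\emptyset$. For $N\ge4p$ let $I=\{|z|\le w\}$ and $U=\{|z|\le w+p\}$, with a large constant $w$. In both cases $h|U|\le2\Theta_2+Cp$.

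We claim that there are patterns $a,a'$ on $I$, distinct if $I\ne\emptyset$, and weights $\mu(\beta)$ on the patterns of $U\setminus I$, with two properties. First,

$$\sum_\beta\mu(\beta)^2\ge e^{-2\Theta_2-Cp}.\tag{5.2}$$

Second, the event that $x$ is safe and $x+U$ carries $(\beta,a)$ has probability at least $\mu(\beta)$, and the same holds for $(\beta,a')$.

For the strip, take $\mu(\beta)$ equal to this probability. The list of Lemma 3.6 has $\mu$-mass at least $1/2$, so (5.2) follows from the Cauchy–Schwarz inequality.

For the square, let $m^+$ be the code in the class of $m+\mathbf 1_x$. It is uniformly distributed. It differs from $m$, because $J^{-1}\mathbf 1_x$ has positive entries with sum at most one and so is not integer. By (3.1) and Lemma 3.4, the array $\lfloor Q(m+\mathbf 1_x)\rfloor$ vanishes at distances $\ge w$ from $x$, except with probability $\sum_{r\ge w}Cre^{-cr}\le1/4$. When it does, $m^+=m$ outside $x+I$.

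So with probability at least $1/2$ the codes differ only on $x+I$, the site $x$ is safe for both, and $m|_{x+U}$ is on the list of Lemma 3.6. Intersect this event with the most likely value $(a,a')$ of the two patterns on $x+I$. Its probability is still at least $c$. Let $\mu(\beta)$ be the probability that this event occurs with $\beta$ on $x+(U\setminus I)$. The claim follows as before.

*Step 3: coincidences.* Put $r_0=p^3$. Choose $4M$ sites with times in $[T/8,3T/8]$ and mutual distances greater than $5r_0$. In the strip case take them in one column. Any $M\le\max(1,cNT/p^6)$ is possible. We take the largest such $M$ not exceeding $e^{\Theta_2+C_3p}$, with $C_3$ large. Split the sites into four groups of size $M$ in the order of time.

The *label* of a chosen site $x$ consists of the pattern on $x+U$ and the information whether $x$ is safe. By Lemma 3.4, outside an event of probability $e^{-cr_0}$:

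- the inequality (5.1) holds at all $z$ farther than $r_0$ from $x$;
- no $q_z$ with $z$ within $r_0$ of $x$ is within $C\theta^{r_0}$, modulo one, of zero or of plus or minus the right side of (5.1).

In this case the label can be computed from $\hat m$ near $x$ and the quantities $q_z^{(r_0)}$ of Lemma 3.5. These depend only on $\xi$ within distance $2r_0+1$ of $x$. Since $M\le e^{Cp^2}$, the joint law of the labels is within total variation distance $e^{-cp^3}$ of the product of its marginals.

A *coincidence* between two groups is a safe site with pattern $(\beta,a)$ in the first and a safe site with pattern $(\beta,a')$ in the second, for some $\beta$. Take the labels independent, and discard them at random so that the probabilities in Step 2 are exactly $\mu(\beta)$. The number $Y$ of remaining coincidences satisfies

$$\mathbb EY=\eta:=M^2\sum\mu^2,\qquad\operatorname{Var}Y\le\eta+2M^3\sum\mu^3\le\eta+2\eta^{3/2}.$$

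As $\mathbb P(Y>0)\ge(\mathbb EY)^2/\mathbb EY^2$, for the true labels we obtain

$$\mathbb P(\text{coincidence})\ge\frac{\eta}{(1+\sqrt\eta)^2}-e^{-cp^3},\qquad\eta\ge\min\big(e^p,(NT)^2e^{-2\Theta_2-Cp}\big).\tag{5.3}$$

*Step 4: exchange.* Let $N\ge4p$, and let $x,x'$ be a coincidence between groups 1 and 3. Exchange the symbols on $x+I$ and $x'+I$. A matching is obtained by exchanging $x+z$ with $x'+z$ for $|z|\le w+(p-1)/2$. It breaks $8(2w+p)\le16p$ bonds. The two copies of $U\setminus I$ form an annular encounter.

For $N<4p$ use coincidences between groups 1, 3 and between groups 2, 4, at times $t_1<t_2<t_3<t_4$. Replace the successive blocks of rows $[t_1,t_2),[t_2,t_3),[t_3,t_4)$ by the same blocks in the opposite order. Moving each site with its row gives a matching that breaks at most $4N\le16p$ bonds.

In both cases Step 1 shows that the new array $\bar m$ is a code. It remains to exclude translates of $m$.

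The two codes agree on the half-torus $T/2\le t<T$. If $\bar m$ is a non-trivial translate, $m$ agrees there with a translate of itself. By Corollary 3.3 this has probability at most $NTe^{-hNT/4+C(N+T)}$.

Equality $\bar m=m$ is impossible in the annular case. In the strip case it forces the $r_0$ rows starting at $t_1$ and at $t_3$ to agree, which has probability at most $M^2e^{-hNr_0/2+Cr_0}$. Since $N\ge p$ is large, both bounds are below $e^{-cp^3}$.

If $\log NT\ge\Theta_2+C_0p$, then $\eta\ge e^p$, and Theorem 2.1(c) follows. Under the assumptions of (d), the estimate (5.3) gives

$$\mathbb P(\Gamma\text{ has a tight annular partner})\ge(NT)^2e^{-4hp^2-Cp}.\tag{5.4}$$

## 6. Dominance of local exchanges

### 6.1. Counting all short seams

*Proof of Theorem 2.1(b).* Suppose $\Gamma$ has a partner with $\ell\le L$, and take a minimal matching. Its set $Z$ is not empty. Choose a maximal subset $z_1,\dots,z_k$ of $Z$ with mutual sup-distances greater than $10p$. Then $1\le k\le2L$, and every point of $Z$ is within sup-distance $10p$ of some $z_i$.

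Lemma 4.2, applied at each $z_i$, gives at most $4k$ disjoint rectangles of total area at least $k(pW-Cp)$. Each lies in a square $y+B'$ with $y\in Z$. By (4.1) it is repeated with a non-zero shift $y'-y$, where $y'$ is again in $Z$. So once the $z_i$ are given, a rectangle and its shift can be specified in only $kp^C$ ways.

There are thus at most $(NT)^k(kp^C)^{4k}$ choices for all these data. Since $hpW/2=\Theta_2$, Corollary 3.3 bounds the probability of each choice by $e^{-k(\Theta_2-Cp)}$. Therefore

$$\mathbb P(\text{some partner with }\ell\le L\text{ gives the value }k)\le\zeta^k,\qquad\zeta=NT\,L^4e^{-\Theta_2+Cp}.\tag{6.1}$$

If $L$ is the bound stated in (b) and $C_0$ is large, then $\zeta\le e^{-p}$. Sum over $k\ge1$. □

### 6.2. Counting encounters

**Lemma 6.1.** For $N,T\ge4p$, the probability of having an encounter is at most $(NT)^2e^{-4hp^2+Cp}$.

*Proof.* We show that $E$ contains four disjoint translates of $B'$ inside a square of side $4p$. Lift $\Upsilon$ to the plane.

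Suppose one coordinate varies by at least $3p$, as happens for every winding path. Take a shortest subpath with this property, and on it four points where that coordinate has relative values $0,p,2p,3p$.

Otherwise $\Upsilon$ lies in a square of side $3p$ and surrounds a site $x\notin E$. It avoids $x+B$, so it surrounds all of $x+B$. Take points of $\Upsilon$ on the four outward horizontal rays from the corners of $x+B$.

In both cases the four squares $y+B'$ are as required. Together with $v$ they can be chosen in at most $(NT)^2p^C$ ways. Since $E$ and $E+v$ are disjoint, Lemma 3.2 applies with $|A|=4p'^2$. □

This proves Theorem 2.2(c).

*Proof of Theorem 2.1(d).* The first assertion follows from (5.4) and Lemma 6.1.

Next take $L=\theta^{-p/2}$ in (6.1). Some tight partner gives $k\ge3$ with probability at most $2\zeta^3$. By (5.4), conditionally on having a tight partner, this probability is at most $NTe^{-2hp^2+Cp}\le e^{-p}$.

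If $k\le2$, the set $Z$ lies in two squares of side $21p$. Since $N,T\ge50p$, the complement of their union is connected. The displacement is therefore a constant $u$ there, and $\bar m_{y+u}=m_y$ for every $y$ outside the squares. □

## 7. Partner orbits without encounters

### 7.1. Absence of partners below the first threshold

Assume $\log NT\le\Theta_1-C_0p$. Write $\Theta_1=\omega hp^2$, where $\omega=\min(1,N/(2p))$. A site $y$ is *repeated with shift* $v\ne0$ if $m$ agrees on $y+B'$ and $y+v+B'$. By (4.1) every point of $Z$ is repeated. We show that repeated sites are too sparse to carry the seam of a partner.

The orbits of a non-zero shift in $\mathbb Z_n$ are residue classes modulo a number at most $n/2$. An interval of length $\lceil n/2\rceil$ contains no complete orbit. Hence, for any $v\neq0$, a square $y+B'$ has a subrectangle of area at least $\omega p'^2$ on which the shift by $v$ has no cycle.

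*Step 1. Typically no site is repeated with a shift $|v|\le5p$.* By the preceding remark and Lemma 3.2, the exceptional probability is at most $NTe^{-\Theta_1+Cp}$.

*Step 2. Typically there are no sites $y,y'$ with $|y-y'|\le3p$ repeated with distinct shifts $v,v'$ such that $|v-v'|\le5p$.*

By Step 1 we may assume $|v|,|v'|>5p$. Then the two shifted squares avoid both original squares. The code is invariant under three shifts:

- by $v$ on $y+B'$;
- by $v'$ on $(y'+B')\setminus(y+B')$;
- by $v'-v$ on $R+v$, where $R=(y+B')\cap(y'+B')$.

Intersect the last set with a subrectangle of $y+v+B'$, as above, that has no cycle for $v'-v$. This removes at most $(1-\omega)p'^2$ sites. The resulting system has no cycle, boundary $O(p)$, and area at least $(1+\omega)p'^2\ge2\omega p'^2$. Lemma 3.2 bounds the exceptional probability by $(NT)^2e^{-2\Theta_1+Cp}$.

*Step 3. Let $\lambda=\min(p,N-p+1)$. Typically, whenever $\lambda$ consecutive parallel segments of length $3p$ form a rectangle, one of them has no repeated site.* A segment is taken to be a full circle if the torus is shorter than $3p$ in its direction.

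Suppose this fails while Steps 1 and 2 hold. Choose a repeated site and its shift on each segment. Let $v_1,\dots,v_k$ be the distinct shifts, with $v_j$ used $\lambda_j$ times, so that $\sum\lambda_j=\lambda$.

Let $A_j$ be the union of the squares $y+B'$ on the first and last segments that use $v_j$. Their transverse offset lies between $\lambda_j-1$ and $\lambda-1$. Hence $|A_j|\ge p(p+\lambda_j)-Cp$. A similar gain of one row per window is used in [11].

By Steps 1 and 2 the sets $A_j+v_j$ are disjoint from each other and from all $A_i$. Apply Lemma 3.2 to them, with the shifts $-v_j$. The rectangle can be placed in $2NT$ ways, and the data for each $j$ chosen in $NTp^C$ ways. The total probability is at most

$$2NT\,e^{-hp\lambda}\sum_{k\ge1}\big(NTe^{-hp^2+Cp}\big)^k\le(NT)^2e^{-hp(p+\lambda)+Cp}\le(NT)^2e^{-2\Theta_1+Cp}.$$

For large $C_0$ all three exceptional probabilities are below $e^{-p}$.

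*Step 4. Every $p$-close orbit is a translate.* For each $x$, Step 3 gives a horizontal segment $H_x$ and a vertical segment $V_x$ without repeated sites, of length $3p$, with midpoints in $x+B$ in the column and the row of $x$, respectively. The displacement of any matching is constant on each of them.

If $x,x'$ are equal or adjacent, $H_x$ crosses $V_{x'}$. So all these segments have the same displacement $u$. The window at the midpoint of $H_x$ contains $x$, whence $\bar m_{x+u}=m_x$ for all $x$. This proves the first half of Theorem 2.2(a). □

### 7.2. Proliferation of partners

*Proof of Theorem 2.2(b).* We count multisets of windows, as was done for independent labels in [11]. Let $\log NT\ge hp^2+C_0p$. The list of Lemma 3.6 for $A=B$ has $P\le NTe^{-p}$ patterns. By Markov's inequality, with probability at least $1-1/p$, at most $NT/p^3$ windows are off the list. The number of multisets with this property is at most

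$$\binom{NT+P}{P}\big(e^{Cp^2}\big)^{NT/p^3}\le e^{C_4NT/p}.$$

Those shared by fewer than $e^{hNT-(C_4+1)NT/p}$ orbits account for a fraction at most $e^{-NT/p}$ of all MPOs. A typical orbit is therefore $p$-close to at least that many orbits, and at most $NT$ of these are its translates. □

The second half of Theorem 2.2(a) now follows. For $N\ge2p$ we have $\Theta_1=hp^2$ and use (b). For $N<2p$ we have $\Theta_1=\Theta_2$ and use Theorem 2.1(c).

## 8. Partner orbits on higher-dimensional lattices

The dependence on the lattice dimension was left as a question in [4]. Let $\Lambda$ now be a particle-time torus of dimension $D\ge3$, with positive integer nearest-neighbor couplings $g_e$ of total weight $\nu$ at each site and $s>\nu+\kappa$. Windows are cubes of side $p$, and $h=|\Lambda|^{-1}\log\det J$. Constants may depend on $D$.

**Theorem 8.1.** Let all sides of $\Lambda$ be at least $2^Dp$. A typical MPO has no partner if $\log|\Lambda|\le hp^D-C_0p^{D-1}$, and has at least $e^{(h-C_0/p)|\Lambda|}$ partners if $\log|\Lambda|\ge hp^D+C_0p^{D-1}$. It has no tight partner if $\log|\Lambda|\le2^{D-1}hp^D-C_0p^{D-1}$, and has one if $\log|\Lambda|\ge2^{D-1}hp^D+C_0p^{D-1}$. The bound of Theorem 2.1(a) is unchanged.

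*Proof.* Replace perimeters by surface areas, so that boundary errors $O(p)$ become $O(p^{D-1})$. The only other changes are the following.

1. In Lemma 3.6 use the deviation $p^{D-1}$. The exceptional probability is again smaller than any power of $p$. In Section 7.2 allow $|\Lambda|p^{-D-1}$ windows off the list.
2. In Lemma 4.2 take $b=(2^D-1)p$. The first case gives $2^D$ boxes along the long side, and the second gives one for each corner of $x+B$. Their total volume is at least $2^Dp^D-Cp^{D-1}$. In Section 6.1 use the separation $2^{D+2}p$. Then (6.1) holds with $\zeta=|\Lambda|L^{2^D}\exp(-2^{D-1}hp^D+Cp^{D-1})$.
3. In Section 5 use the cubes $I,U$, for which $|U|=2^Dp^D+O(p^{D-1})$. Take time along the longest side, which is exponentially large in $p^D$. Put $r_0=p^{D+1}$, and replace $100$ and $10p$ in Step 1 by $100D$ and $10Dp$. There are at least $|\Lambda|p^{-C}$ available sites, and the seam has $O(p^{D-1})$ bonds.
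4. In Section 7.1 we have $\omega=1$ and $\lambda=p$. Replace segments by $(D-1)$-dimensional plates of side $3p$ orthogonal to the first or the second axis. Then $|A_j|\ge p^{D-1}(p+\lambda_j)-Cp^{D-1}$, and plates of the two kinds cross as in Step 4. □

## 9. Conclusions

### 9.1. Quantum problem

Action differences of order $\hbar$ correspond to $p$ of order $|\log\hbar|$. In a long chain both thresholds then lie at $\log NT$ of order $\log^2\hbar$, whereas the logarithm of the Heisenberg time is $N|\log\hbar|$. A classification of partners by encounters is thus incomplete long before the Heisenberg time. For tight partners, however, no other rearrangement becomes typical earlier than the encounter constructions, up to the error $O(p)$. We have not evaluated the contribution of either class to the form factor.

### 9.2. Generalizations

All orbits were given equal weight. This agrees with the stability weights for $V=0$, but the weighted problem for perturbed maps is not treated here. Our existence results concern the linear code. For the winding-number code used in the numerical examples of [4], a $p$-matching is a $(p-2)$-matching of the linear code, so the absence statements of Theorems 2.1(b) and 2.2(a) carry over. Lemmas 4.1 and 4.2 are combinatorial, and apply to any two-dimensional symbolic dynamics.

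### 9.3. Summary

The clustering of periodic orbits in coupled cat maps is governed by two thresholds. Partners with short seams appear at $\Theta_2$, where the annular mechanism replaces the single-particle one at $N\approx4p$. General partners appear at $\Theta_1$. When both sides exceed $2p$, the cluster of a typical orbit jumps there from its translates alone to a set carrying almost the full entropy.
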